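\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\p}{\mathbf p}
\newcommand{\F}{\mathcal F}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\eps}{\epsilon}

\title{\bf Heterogeneous Dynamics and the Hart--Mas-Colell Procedure in Near-Potential Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Convergence proofs for potential games usually assume that all players follow one rule, and show that the potential rises along the play. We study players who follow different rules and have unbounded memory, so that the potential can fall.

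We first consider the adaptive procedure of Hart and Mas-Colell (2000), which is known to approach the set of correlated equilibria. We prove that in every finite potential game, with any number of players and with ties allowed, the unmodified procedure almost surely plays only pure Nash equilibria from some period on. In a game at distance $\delta$ from a potential game, the same holds for pure $\delta$-equilibria if players charge themselves $\delta$ for each switch. The constant $\delta$ is optimal, and the charge cannot be dropped.

We then address the question of heterogeneous update rules raised by Candogan, Ozdaglar and Parrilo (2011). When players revise one at a time, a condition on each rule separately, which we call passivity, yields convergence of every mixture of such rules. It covers better and best response, joint strategy fictitious play and regret matching with inertia, with or without fading memory. In contrast, a mixture of classical fictitious play and best response can fail to converge in a $2\times2\times2$ potential game.
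\end{abstract}

\section{Introduction}

Potential games are the standard setting in which simple adaptive behavior leads to Nash equilibrium (Monderer and Shapley, 1996a,b). Candogan, Ozdaglar and Parrilo (2011) showed that, for best response, logit response and fictitious play, the guarantees weaken gradually as a game moves away from this class. Each of these results concerns a single rule used by everybody. The same authors list the case of different rules as open, even for exact potential games.

The theory also omits one of the best known learning rules. In the procedure of Hart and Mas-Colell (2000), a player leaves its current strategy with probability proportional to the regret it has accumulated while using that strategy. In every game, the empirical distribution of play approaches the set of correlated equilibria. To our knowledge, it has not been determined whether this procedure reaches Nash equilibrium in potential games.

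The two questions share a difficulty. A player with a long memory acts on evidence collected at other strategy profiles, and so it makes moves that lower its payoff and the potential. The following examples show that this can prevent convergence. Their claims are proved in the Appendix.

\begin{example}\label{ex:fp}
Three players choose from $\{0,1\}$ and receive the common payoff below.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$(p^2,p^3)$ & $00$ & $10$ & $11$ & $01$\\ \hline
$p^1=0$ & $2$ & $1$ & $0$ & $-1$\\ \hline
$p^1=1$ & $3$ & $4$ & $5$ & $-300$\\ \hline
\end{tabular}
\end{center}
The only pure equilibrium is $(1,1,1)$, and at every other profile some player can gain at least $1$. Play starts at $(0,0,0)$. After each period at most one player is called to revise, each with probability $1/4$. Player 1 uses fictitious play: it best responds to the product of the others' empirical frequencies. Players 2 and 3 best respond to the current profile. With positive probability, the fraction of periods spent at the equilibrium never exceeds $3/4$.
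\end{example}

\begin{example}\label{ex:rm}
For $0<\delta<1$, the following game is at distance $\delta$ from the potential game obtained by setting $\delta=0$.
\begin{center}
\begin{tabular}{|c|c|c|}\hline
 & $H$ & $T$\\ \hline
$H$ & $\delta,-\delta$ & $0,0$\\ \hline
$T$ & $0,0$ & $\delta,-\delta$\\ \hline
$X$ & $1,1$ & $-3,-3$\\ \hline
\end{tabular}
\end{center}
The profile $(X,H)$ is a strict equilibrium. Let both players use the Hart--Mas-Colell procedure, starting in $\{H,T\}^2$. With positive probability $X$ is never played, although in half of the periods the row player would gain at least $1-\delta$ by playing it.
\end{example}

Our first result is that in an exact potential game the Hart--Mas-Colell procedure does converge. Almost surely, every profile played from some period on is a pure Nash equilibrium, and cumulative regrets stay bounded above. The players move simultaneously, their memory does not fade, and no genericity assumption is made. They may use different versions of the procedure. The result extends to games at distance $\delta$ from a potential game once each player deducts $\delta$ from the gain of every switch. Play then ends in the set of pure $\delta$-equilibria, whatever the size of the game.

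Our second result concerns players who revise one at a time. We call a rule \emph{passive} if its expected losses from switching are covered by a nonnegative reserve built from its earlier expected gains. This is a property of one player's rule, and it can be checked without knowing what the others do. Any population of passive rules converges, in the sense stated in Table~\ref{tab}. For instance, Example~\ref{ex:fp} converges if player 1 responds to the joint empirical distribution of the others instead of the product of its marginals.

Both results come from one accounting inequality. A suitable convex function of the regrets grows by at most the expected gain from the next switch. Hence this function minus the potential is a supermartingale when players move one at a time. Simultaneous moves add an error of the same order as the only available negative drift. We control this error in two ways: an exponential transform handles small regrets, and an averaging argument shows that regrets keep becoming small.

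\begin{table}[ht]
\centering
\begin{tabular}{|m{4.6cm}|m{10.4cm}|}\hline
Update rules & Limiting behavior\\ \hline
Regret matching with inertia, simultaneous moves & (Theorem~\ref{thm:rm}) If $\eps\ge\delta$, almost surely only pure $\eps$-equilibria are played from some period on.\\ \hline
Any mixture of passive, responsive rules, one revision at a time & (Theorem~\ref{thm:het}) If $\eps>\delta$, or if $\eps=\delta=0$ and there are no ties, play almost surely stops at a pure $\eps$-equilibrium. For $\eps>\delta$ and the rules of Proposition~\ref{prop:ex}, the expected number of switches is at most $(\max\phi-\min\phi)/(\eps-\delta)$.\\ \hline
\end{tabular}
\caption{The game is within distance $\delta$ of a potential game with potential $\phi$, and players deduct $\eps$ from the gain of each switch.}\label{tab}
\end{table}

\emph{Related Literature:}
Candogan et al.\ (2011) introduced the distance used here. They proved that better response dynamics, with no charge for switching, end in the set of $\delta h$-equilibria, where $h$ is the number of strategy profiles. For memoryless rules it is elementary that a charge improves this bound. Our contribution concerns rules with memory.

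Convergence to pure equilibria is known for regret-based rules with inertia whose memory is finite or discounted (Young, 2004; Marden, Arslan and Shamma, 2007; Saran and Serrano, 2012). There, a bounded run of inertia erases the past, which is false for the original procedure. Marden, Arslan and Shamma (2009) treat joint strategy fictitious play with inertia when all players use it. For two-player potential games, Hart and Mas-Colell (2003) and Viossat and Zapechelnyuk (2013) study the time averages of unconditional regret dynamics. Cahn (2004) extends the correlated equilibrium theorem to nonlinear switching probabilities.

The name ``regret matching'' is also used for a different algorithm, which has no inertia and draws a fresh strategy in each period in proportion to unconditional regrets. Anagnostides et al.\ (2025) prove an exponential lower bound for its deterministic form in potential games, and convergence rates for its truncated variant; see also Dewasurendra and Jayawardhana (2026). Their analysis also links growth of the regret norm to growth of the potential. We do not study that algorithm.

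Several of our tools are borrowed. Convex functions of regrets go back to Blackwell (1956) and Hart and Mas-Colell (2001). Storage functions are due to Willems (1972), and have been applied to deterministic population dynamics by Fox and Shamma (2013) and Hankins et al.\ (2025), among others. Averaging over slowly varying switching probabilities is central to the proof of Hart and Mas-Colell (2000). We carry it out with a Poisson equation, as in stochastic approximation (Benveniste, M\'etivier and Priouret, 1990).

\emph{Paper Organization:}
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:rm} treats the Hart--Mas-Colell procedure, and Section~\ref{sec:het} treats heterogeneous rules. Section~\ref{sec:con} lists what remains open.

\section{Preliminaries}\label{sec:pre}

\subsection{Games, Distances and Gains}

A finite game $\mathcal G$ has players $m=1,\dots,M$, strategy sets $E^m$ and utilities $u^m:E\to\mathbb R$, where $E=\prod_mE^m$. A \emph{move} is a triple $(\p,m,k)$ with $\p\in E$ and $k\in E^m\setminus\{p^m\}$. For $v:E\to\mathbb R$ we write
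\[
D^m_kv(\p)=v(k,\p^{-m})-v(\p).
\]
The game has \emph{no ties} if $D^m_ku^m(\p)\ne0$ for every move. A profile $\p$ is a pure \emph{$\eps$-equilibrium} if $D^m_ku^m(\p)\le\eps$ for every move from $\p$.

The game is a \emph{weighted potential game} if $w^mD^m_ku^m=D^m_k\phi$ for some function $\phi$ and weights $w^m>0$. It is a \emph{potential game} if all weights can be taken equal to $1$. It is an \emph{ordinal potential game} if $D^m_ku^m$ and $D^m_k\phi$ always have the same sign. The \emph{distance} between two games with the same strategy sets is the maximum pairwise difference
\[
d(\mathcal G,\hat{\mathcal G})=\max_{(\p,m,k)}\left|D^m_ku^m(\p)-D^m_k\hat u^m(\p)\right|.
\]

\begin{definition}[Gains]
Each player has a \emph{tolerance} $\eps^m\ge0$. The \emph{gain} of a move is $g^m(\p,k)=D^m_ku^m(\p)-\eps^m$, and we set $g^m(\p,p^m)=0$. A profile is \emph{stable} if no move from it has positive gain.
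\end{definition}

If all tolerances equal $\eps$, the stable profiles are the pure $\eps$-equilibria. Our main hypothesis is that there are $\phi:E\to\mathbb R$ and weights $w^m>0$ with
\begin{equation}\tag{P}\label{P}
w^mg^m(\p,k)\le D^m_k\phi(\p)\qquad\text{for every move.}
\end{equation}
This holds in a weighted potential game with zero tolerances. It holds with $w^m=1$ if $\mathcal G$ is within distance $\delta\le\min_m\eps^m$ of a potential game with potential $\phi$. Part of the argument needs only the following consequence of \eqref{P}:
\begin{equation}\tag{O}\label{O}
g^m(\p,k)>0\ \Rightarrow\ D^m_k\phi(\p)>0,\qquad g^m(\p,k)=0\ \Rightarrow\ D^m_k\phi(\p)\ge0 .
\end{equation}
A move is \emph{neutral} if $g^m(\p,k)=D^m_k\phi(\p)=0$. There are no neutral moves if the tolerances are zero and the game has no ties, or if $\delta<\min_m\eps^m$ above.

\subsection{Probabilistic Tools}

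The profile in period $t\ge1$ is $\p_t$, the first profile is arbitrary, and $\F_t=\sigma(\p_1,\dots,\p_t)$. Besides the martingale convergence theorem, we use three standard facts (Williams, 1991, Chapters 12 and 14).
\begin{itemize}
\item \emph{Conditional Borel--Cantelli lemma.} If $B_t\in\F_t$, then almost surely $B_t$ occurs infinitely often if and only if $\sum_t\Pb(B_{t+1}\mid\F_t)=\infty$.
\item \emph{L\'evy's zero--one law.} For any event $H$ determined by the play, $\Pb(H\mid\F_t)\to\mathbf 1_H$ almost surely.
\item If a martingale with bounded increments converges almost surely, then the sum of the conditional variances of its increments is almost surely finite.
\end{itemize}
The letters $c$ and $C$ denote positive constants that depend only on the game and the rules, and may change from line to line.

\section{The Hart--Mas-Colell Procedure}\label{sec:rm}

\subsection{The Procedure and Its Limiting Behavior}

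Player $m$ keeps a table of regrets. It has one column for each strategy, and the player uses row $\ell^m(j)$ while playing $j$:
\[
R^m_t(i,k)=\sum_{s\le t:\ \ell^m(p^m_s)=i}g^m(\p_s,k),\qquad R^m_0=0 .
\]
The identity map $\ell^m$ gives conditional regrets, and a constant map gives unconditional regrets. The player also has a function $f^m:\mathbb R\to[0,\infty)$ that vanishes on $(-\infty,0]$ and whose difference quotients on $[0,\infty)$ lie between two positive constants. We require
\begin{equation}\label{eq:inertia}
\theta:=\max_m\,(|E^m|-1)\,f^m\Big(\max_{\p,k}g^m(\p,k)\Big)<1 .
\end{equation}

\begin{definition}[Regret Matching with Inertia]\label{def:rm}
After period $t$, the players revise simultaneously and independently. If player $m$ is playing $j$, it switches to $k\ne j$ with probability
\[
\sigma^m_t(j,k)=f^m\big(R^m_t(\ell^m(j),k)/t\big),
\]
and otherwise it repeats $j$.
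\end{definition}

The procedure of Hart and Mas-Colell (2000) has $\ell^m(j)=j$, $\eps^m=0$ and $f^m(r)=r^+/\mu$. Their requirement $\mu>2(|E^m|-1)\max|u^m|$ implies \eqref{eq:inertia}. We allow $\ell^m$, $f^m$ and $\eps^m$ to differ across players. Let
\[
\rho_t=\max_{m,i,k}R^m_t(i,k)^+/t
\]
be the largest average regret.

\begin{theorem}\label{thm:rm}
Assume \eqref{P}, and let all players use regret matching with inertia. Almost surely there is a finite $T$ such that:
\begin{enumerate}
\item[(i)] $\p_t$ is stable and $\phi(\p_t)=\phi(\p_T)$ for all $t\ge T$;
\item[(ii)] after period $T$, the profile changes only by a neutral move of a single player;
\item[(iii)] all regrets are bounded above, that is, $\sup_tt\rho_t<\infty$.
\end{enumerate}
Moreover, $\Ex[\rho_t^2]\le C/t$.
\end{theorem}

The proof has three steps. We define a storage $V_t$ of order $t\rho_t^2$. We show that (i)--(iii) hold unless $V_t\to\infty$. We then show that $\Ex V_t$ is bounded.

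Throughout, $g_0>0$ is a lower bound on the nonzero values of $|g^m|$ and $w^m|g^m|$, and $\bar g$ is an upper bound on them. Under \eqref{O} alone we take $w^m=1$. Table entries change by at most $\bar g$ per period, so along every play
\begin{equation}\label{eq:slow}
\rho_t\le\bar g,\qquad \sigma^m_t(j,k)\le C\rho_t,\qquad|\sigma^m_{t+1}(j,k)-\sigma^m_t(j,k)|\le C/t .
\end{equation}

\subsection{Stored Regret}

Let $F^m(r)=\int_0^rf^m(x)\,dx$, and define
\[
V_t=\sum_mw^m\sum_{i,k}t\,F^m\!\left(\frac{R^m_{t-1}(i,k)}{t}\right),\qquad
A_t=\sum_mw^m\sum_{k\ne p^m_t}\sigma^m_t(p^m_t,k)\,g^m(\p_t,k).
\]
Thus $A_t$ is the weighted expected gain of the coming switches, each evaluated as if it were made alone. Note that $V_{t+1}$ is $\F_t$-measurable.

\begin{lemma}\label{lem:store}
Along every play:
\begin{enumerate}
\item[(a)] $c\,t\rho_t^2\le V_{t+1}\le C\,t\rho_t^2$;
\item[(b)] $V_{t+1}-V_t\le A_t-c\rho_t^2$;
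\item[(c)] $|V_{t+1}-V_t|\le C(\rho_t+1/t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $F^m(r)$ lies between two positive multiples of $(r^+)^2$.

Define $U_t$ like $V_t$, with $R_t$ in place of $R_{t-1}$. In period $t$, only the entries $(\ell^m(p^m_t),k)$ with $k\neq p^m_t$ change, and they change by $g^m(\p_t,k)$. For each entry, convexity gives
\[
tF^m(R_t/t)-tF^m(R_{t-1}/t)\le f^m(R_t/t)\,(R_t-R_{t-1}).
\]
Hence $U_t-V_t\le A_t$. Also $|U_t-V_t|\le C(\rho_t+1/t)$, since $f^m\le C(\rho_t+1/t)$ between $R_{t-1}/t$ and $R_t/t$.

For fixed $R>0$, the derivative of $\tau\mapsto\tau F^m(R/\tau)$ is $-\int_0^r(f^m(r)-f^m(x))\,dx$, where $r=R/\tau$. It lies between $-Cr^2$ and $-cr^2$. Integrating over $\tau\in[t,t+1]$ gives $-C\rho_t^2\le V_{t+1}-U_t\le-c\rho_t^2$. Parts (b) and (c) follow.
\end{proof}

Two players move together with probability $O(\rho_t^2)$. The resulting loss of potential can exceed the term $c\rho_t^2$ in (b). The next lemma avoids this problem by passing to an exponential, which can lose at most its whole value in one step.

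\begin{lemma}\label{lem:exp}
Assume \eqref{O}. There are $\lambda,\Lambda>0$ such that $Z_t=\exp(\Lambda\phi(\p_t)-\lambda V_t)$ satisfies
\[
\Ex[Z_{t+1}\mid\F_t]\ge Z_t(1+\rho_t^2).
\]
\end{lemma}

\begin{proof}
Condition on $\F_t$. Let $a$ be the sum of $\sigma^m_t(p^m_t,k)$ over all moves from $\p_t$. Let $a_+$ and $a_-$ be the parts of this sum from moves with positive and negative gain. Then $a\le M$, $a\le C\rho_t$ and $A_t\le\bar g\,a_+-g_0a_-$. Put $\pi=(1-\theta)^M$, and let $\gamma>0$ be a lower bound on $D^m_k\phi$ over all moves with positive gain.

Let $N$ be the probability that either nobody moves, or exactly one player moves and its gain is zero. In both cases $\phi$ does not decrease. We have $N\ge\pi$ and $1-N\le a_++a_-+a^2$, so
\[
\log N\ge-\frac{1-N}{N}\ge-\frac{a_++a_-+a^2}{\pi}.
\]
With probability at least $\pi a_+$, exactly one player moves and its gain is positive. Therefore
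\[
\Ex\big[e^{\Lambda(\phi(\p_{t+1})-\phi(\p_t))}\mid\F_t\big]\ge N+\pi e^{\Lambda\gamma}a_+\ge N(1+\pi e^{\Lambda\gamma}a_+).
\]
Concavity gives $\log(1+xa_+)\ge(a_+/M)\log(1+xM)\ge(a_+/M)\log x$ for $x>0$. Together with Lemma~\ref{lem:store}(b), this yields
\[
\log\frac{\Ex[Z_{t+1}\mid\F_t]}{Z_t}\ge a_+\Big(\frac{\Lambda\gamma+\log\pi}{M}-\frac1\pi-\lambda\bar g\Big)+a_-\Big(\lambda g_0-\frac1\pi\Big)+\Big(\lambda c\rho_t^2-\frac{a^2}{\pi}\Big).
\]
Choose $\lambda$ so that the second bracket is nonnegative and the third is at least $\rho_t^2$. Then choose $\Lambda$ so that the first bracket is nonnegative.
\end{proof}

\subsection{Convergence When the Storage Does Not Diverge}

\begin{lemma}\label{lem:conv}
Assume \eqref{O}. The event $\Omega_0=\{\liminf_tV_t<\infty\}$ has positive probability, and (i)--(iii) of Theorem~\ref{thm:rm} hold almost surely on it.
\end{lemma}

\begin{proof}
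\emph{Step 1: the potential becomes constant and $t\rho_t^2\to0$.}
By Lemma~\ref{lem:exp}, $Z_t$ is a bounded submartingale. It converges almost surely to some $Z_\infty$, and $\sum_tZ_t\rho_t^2$ has finite expectation. Up to a null set, $\Omega_0=\{Z_\infty>0\}$. This event has positive probability because $\Ex Z_\infty\ge\Ex Z_1>0$.

On $\Omega_0$, the sequence $\Lambda\phi(\p_t)-\lambda V_t$ converges, so $V_t$ is bounded. By Lemma~\ref{lem:store}(a) and (c), $\rho_t\to0$ and $V_{t+1}-V_t\to0$. Hence $\phi(\p_{t+1})-\phi(\p_t)\to0$. Since $\phi$ takes finitely many values, $\phi(\p_t)$ is eventually constant, and so $V_t$ converges. Its limit is zero, because $\sum_tV_{t+1}/t\le C\sum_t\rho_t^2<\infty$. Thus $t\rho_t^2\to0$.

\medskip
In the next two steps, the \emph{frozen continuation} from period $t$ is the play in which $\p_s=\p_t$ for all $s>t$. It is determined by $\F_t$. Along it, the probability that nobody moves after period $s$ is at least $1-C\rho_s$.

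\medskip
\emph{Step 2: positive regrets eventually stop growing.}
Call $t$ a \emph{growth time} if some move from $\p_t$ has
\[
g^m(\p_t,k)>0\qquad\text{and}\qquad R^m_t(\ell^m(p^m_t),k)>0 .
\]
The positive part of a table entry can increase only at a growth time. Put $b=\min\{1,g_0^2/3\}$, and let $H_{T}$ be the event that $s\rho_s^2\le b$ for all $s\ge T$.

Suppose that $t\ge T$ is a large growth time with $t\rho_t^2\le b$, and let $n=t+\lceil\sqrt t\,\rceil\le2t$. Along the frozen continuation, $\rho_s\le C/\sqrt t$ for $t\le s\le n$. So play follows this continuation until period $n$ with conditional probability at least a constant $\eta>0$. If it does, some entry is at least $g_0\sqrt t$ in period $n$, and $n\rho_n^2\ge g_0^2/2>b$. Hence $\Pb(H_T\mid\F_t)\le1-\eta$.

By L\'evy's law, almost surely on $H_T$ there are finitely many growth times. By Step 1, the events $H_T$ cover $\Omega_0$ up to a null set. Thus on $\Omega_0$ the positive part of every entry is eventually nonincreasing. This proves (iii).

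\medskip
\emph{Step 3: unstable profiles are played finitely often.}
For an integer $B\ge1$, let $H'_B$ be the event that no entry ever exceeds $B$. Suppose that $t$ is large, that $\p_t$ is unstable, and that no entry has exceeded $B$ so far.

Along the frozen continuation, some entry starts at $-\bar gt$ or above and rises by at least $g_0$ per period. So there is a first period $n$ in which an entry exceeds $B$, and $n\le Kt$ for an integer $K$ independent of $t$. For $t\le s<n$ we have $\rho_s\le B/s$. Play therefore follows the continuation until period $n$ with conditional probability at least
\[
\prod_{s=t}^{Kt}(1-CB/s)\ge\eta_B>0,
\]
where $\eta_B$ does not depend on $t$. Hence $\Pb(H'_B\mid\F_t)\le1-\eta_B$. By L\'evy's law, almost surely on $H'_B$ only finitely many $\p_t$ are unstable. By Step 2 these events cover $\Omega_0$ up to a null set. With Step 1, this proves (i).

\medskip
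\emph{Step 4: late moves are neutral.}
On $\Omega_0$ we have $\sum_t\rho_t^2<\infty$. By the conditional Borel--Cantelli lemma, two or more players move together only finitely often. By (i), there are finitely many moves with positive gain.

A move with negative gain after period $t$ requires the corresponding entry of $R_t$ to be positive. The positive part of that entry then fell by at least $g_0$ in period $t$. By Step 2 this happens finitely often. The remaining moves have zero gain, and by (i) they eventually leave $\phi$ unchanged. This proves (ii).
\end{proof}

\subsection{The Storage Does Not Diverge}

We now use \eqref{P}. All norms below are supremum norms of functions on $E$, or the induced operator norms. Define the $\F_t$-measurable operators
\[
(L^m_tv)(\p)=\sum_{k\ne p^m}\sigma^m_t(p^m,k)\,D^m_kv(\p),\qquad P_t=\prod_m(I+L^m_t).
\]
The operator $L^m_t$ acts on coordinate $m$, and its coefficients depend on $\p$ only through $p^m$. So for fixed $t$ these operators commute. Moreover, $\Ex[v(\p_{t+1})\mid\F_t]=(P_tv)(\p_t)$ for any $\F_t$-measurable function $v$. The effect of simultaneous moves on the potential is
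\[
e_t=\Big(P_t-I-\sum_mL^m_t\Big)\phi .
\]
It has size $O(\rho_t^2)$. The next lemma shows that, up to a telescoping term, it is much smaller than $\rho_t^2$ whenever $t\rho_t^2$ is large.

\begin{lemma}\label{lem:corr}
There are $\F_t$-measurable functions $\chi_t:E\to\mathbb R$ with $\|\chi_t\|\le C\rho_t^{3/2}t^{1/4}$ and
\[
\Big|\Ex\big[\chi_{t+1}(\p_{t+1})-\chi_t(\p_t)\mid\F_t\big]+e_t(\p_t)\Big|\le C\xi_t,\qquad
\xi_t=\frac{\rho_t^{3/2}}{t^{1/4}}+\frac{\rho_t}{t^{1/2}}+\frac1t .
\]
\end{lemma}

\begin{proof}
We first show that, for all $n\ge0$,
\begin{equation}\label{eq:smooth}
\|P_t^nL^m_t\|\le C\sqrt{\rho_t/(n+1)} .
\end{equation}
Write $L=L^m_t$ and $s=\max_j\sum_{k\ne j}\sigma^m_t(j,k)$, so that $s\le\min\{\theta,C\rho_t\}$. We may assume $s>0$. Then $Q=I+L/s$ is a stochastic matrix, and
\[
(I+L)^nL=s\sum_ib_i\,(Q^{i+1}-Q^i),
\]
where the $b_i$ are the binomial probabilities with parameters $n$ and $s$. These are unimodal, and $\max_ib_i\le C/\sqrt{1+ns(1-s)}$. Since $s\le\theta<1$, summation by parts gives
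\[
\|(I+L)^nL\|\le2s\max_ib_i\le\frac{Cs}{\sqrt{1+ns}}\le C\sqrt{\frac{s}{n+1}} .
\]
The other factors of $P_t^n$ are stochastic and commute with $L$. This proves \eqref{eq:smooth}.

Telescoping the product that defines $P_t$ gives
\[
e_t=\sum_mL^m_tv^m,\qquad v^m=\Big(\prod_{l<m}(I+L^l_t)-I\Big)\phi,\qquad\|v^m\|\le C\rho_t .
\]
Hence $\|P_t^ne_t\|\le C\rho_t^{3/2}/\sqrt{n+1}$. Put
\[
\kappa_t=t^{-1/2},\qquad K_t=(1-\kappa_t)P_t,\qquad\chi_t=\sum_{n\ge0}K_t^ne_t .
\]
Since $\sum_n(1-\kappa)^n/\sqrt{n+1}\le C\kappa^{-1/2}$, the stated bound on $\|\chi_t\|$ holds. The equation $\chi_t=e_t+K_t\chi_t$ gives
\begin{equation}\label{eq:poisson}
\|P_t\chi_t-\chi_t+e_t\|=\kappa_t\|P_t\chi_t\|\le C\rho_t^{3/2}t^{-1/4}.
\end{equation}
Subtracting the equations for $t$ and $t+1$, we obtain
\[
\chi_{t+1}-\chi_t=(I-K_{t+1})^{-1}\big[e_{t+1}-e_t+(K_{t+1}-K_t)\chi_t\big].
\]
The inverse has norm at most $\sqrt{t+1}$. By \eqref{eq:slow}, $\|K_{t+1}-K_t\|\le C/t$. Each value of $e_t$ is a fixed polynomial in the switching probabilities with no constant or linear term, so \eqref{eq:slow} also gives $\|e_{t+1}-e_t\|\le C(\rho_t+1/t)/t$. Therefore $\|\chi_{t+1}-\chi_t\|\le C\xi_t$ for every value of $\p_{t+1}$. Combining this with \eqref{eq:poisson} proves the lemma.
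\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rm}]
Let $W_t=V_t-\phi(\p_t)-\chi_t(\p_t)$. By \eqref{P},
\[
A_t\le\sum_m(L^m_t\phi)(\p_t)=\Ex[\phi(\p_{t+1})-\phi(\p_t)\mid\F_t]-e_t(\p_t).
\]
Lemmas~\ref{lem:store}(b) and~\ref{lem:corr} then give $\Ex[W_{t+1}-W_t\mid\F_t]\le-c\rho_t^2+C\xi_t$. By Young's inequality, for each $\eta>0$ there is $C_\eta$ with $\xi_t\le\eta\rho_t^2+C_\eta/t$. Taking $\eta$ small and renaming constants,
\begin{equation}\label{eq:drift}
\Ex[W_{t+1}-W_t\mid\F_t]\le-c\rho_t^2+C/t .
\end{equation}

By Lemma~\ref{lem:store}(a) and (c), $|V_{t+1}-V_t|\le C$ and $\|\chi_t\|\le CV_{t+1}^{3/4}\le C(1+V_t)^{3/4}$. Hence
\[
V_t/2-C\le W_t\le2V_t+C,\qquad t\rho_t^2\ge cW_t-C .
\]
Substituting in \eqref{eq:drift}, we get $\Ex W_{t+1}\le(1-c/t)\,\Ex W_t+C/t$ for some $c\in(0,1]$. By induction $\Ex W_t$ is bounded above, so $\sup_t\Ex V_t<\infty$. This gives $\Ex[\rho_t^2]\le C/t$. By Fatou's lemma $\Pb(\Omega_0)=1$, and Lemma~\ref{lem:conv} completes the proof.
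\end{proof}

\begin{corollary}\label{cor:main}
(i) In every weighted potential game, the Hart--Mas-Colell procedure almost surely plays only pure Nash equilibria from some period on. If the game has no ties, play stops at a strict equilibrium.

(ii) Let $\mathcal G$ be within distance $\delta$ of a potential game, and let all players have tolerance $\eps\ge\delta$. Then regret matching with inertia almost surely plays only pure $\eps$-equilibria from some period on. If $\eps>\delta$, play stops at one of them.
\end{corollary}

\begin{proof}
In both cases \eqref{P} holds. When there are no neutral moves, Theorem~\ref{thm:rm}(ii) says that play is eventually constant.
\end{proof}

The threshold in (ii) is optimal. The block $\{H,T\}^2$ of Example~\ref{ex:rm} is at distance $\delta$ from the zero game, and it has no pure $\eps$-equilibrium for $\eps<\delta$. The full example shows that (ii) fails for players with zero tolerance.

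With zero tolerance we still obtain a weaker conclusion for ordinal potential games. These include all games sufficiently close to a given potential game with no ties.

\begin{corollary}\label{cor:ord}
In an ordinal potential game, the Hart--Mas-Colell procedure has positive probability of playing only pure Nash equilibria from some period on. Almost surely, either this happens or $\sqrt t\,\rho_t\to\infty$.
\end{corollary}

\begin{proof}
Condition \eqref{O} holds. Apply Lemmas~\ref{lem:conv} and~\ref{lem:store}(a).
\end{proof}

\section{Heterogeneous Update Rules}\label{sec:het}

We now allow rules of unrelated kinds, and let players revise one at a time. After each period, independently of the past, player $m$ is called with probability $\alpha^m>0$. With the remaining probability $\alpha^0>0$, nobody is called. A \emph{rule} for player $m$ assigns to each history $(\p_1,\dots,\p_t)$ a distribution $\sigma^m_t$ on $E^m$. If called, the player draws its next strategy from $\sigma^m_t$.

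\subsection{Passive Rules}

\begin{definition}[Passive and Responsive Rules]
A rule is \emph{passive} if there are a constant $S^m_1\ge0$ and functions $S^m_{t+1}\ge0$ of $(\p_1,\dots,\p_t)$ such that
\begin{equation}\label{eq:passive}
S^m_{t+1}-S^m_t\le\sum_k\sigma^m_t(k)\,g^m(\p_t,k)
\end{equation}
along every history compatible with the rule.

A rule is \emph{responsive} if $\sum_t(1-\sigma^m_t(p^m))=\infty$ along every play that is eventually constant at a profile $\p$ with $\max_kg^m(\p,k)>0$.
\end{definition}

\begin{theorem}\label{thm:het}
Assume \eqref{P}, and let each player use a passive rule.
\begin{enumerate}
\item[(i)] Almost surely, only finitely many switches are not neutral.
\item[(ii)] If the rules are responsive and there are no neutral moves, play almost surely stops at a stable profile.
\item[(iii)] If $\mathcal G$ is within distance $\delta$ of a potential game with potential $\phi$, and all tolerances are at least $\eps>\delta$, then the expected number of switches is at most
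\[
\frac{\max\phi-\min\phi+\sum_m\alpha^mS^m_1}{\eps-\delta}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Call $D^m_k\phi(\p)-w^mg^m(\p,k)\ge0$ the \emph{slack} of a move, and put
\[
Y_t=\sum_m\alpha^mw^mS^m_t+\max\phi-\phi(\p_t)\ge0 .
\]
By \eqref{eq:passive},
\[
\Ex[Y_{t+1}-Y_t\mid\F_t]\le-\sum_m\alpha^m\sum_{k\ne p^m_t}\sigma^m_t(k)\big(D^m_k\phi(\p_t)-w^mg^m(\p_t,k)\big).
\]
So $Y_t$ is a nonnegative supermartingale, and the expected total slack of all switches is at most $\Ex Y_1$. In case (iii) we have $w^m=1$ and every slack is at least $\eps-\delta$, which gives the bound. In general the slack takes finitely many values, so almost surely only finitely many switches have positive slack.

Write $\Delta_t=\phi(\p_{t+1})-\phi(\p_t)$. Since $S^m_{t+1}$ is $\F_t$-measurable, the martingale part of $Y_t$ has the bounded increments $\Ex[\Delta_t\mid\F_t]-\Delta_t$. This martingale is bounded below, so it converges. Hence $\sum_t\operatorname{Var}(\Delta_t\mid\F_t)<\infty$ almost surely.

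With conditional probability at least $\alpha^0$ we have $\Delta_t=0$. The Cauchy--Schwarz inequality therefore gives
\[
\operatorname{Var}(\Delta_t\mid\F_t)\ge\alpha^0\,\Ex[\Delta_t^2\mid\F_t]\ge c\,\Pb(\Delta_t\ne0\mid\F_t).
\]
By the conditional Borel--Cantelli lemma, $\Delta_t\ne0$ only finitely often. A switch with zero slack and $\Delta_t=0$ is neutral. This proves (i).

Under the assumptions of (ii), play is eventually constant by (i). If its final value were unstable, responsiveness would make the conditional probabilities of a switch sum to infinity. By the conditional Borel--Cantelli lemma, this event has probability zero.
\end{proof}

\subsection{Examples of Passive Rules}

To allow fading memory, let the table of player $m$ evolve by
\[
R_t=\beta R_{t-1}+G_t,\qquad R_0=0,\qquad0\le\beta\le1 .
\]
Here $G_t$ equals $g^m(\p_t,\cdot)$ in row $\ell^m(p^m_t)$, and is zero in the other rows.

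\begin{proposition}\label{prop:ex}
The following rules are passive with $S^m_1=0$.
\begin{enumerate}
\item[(i)] Any rule that makes only moves with nonnegative gain.
\item[(ii)] Any rule for which there are convex functions $\Psi_1\ge\Psi_2\ge\dots\ge0$ of the table, with $\Psi_t(0)=0$, such that the probabilities $\sigma^m_t(k)$, $k\ne p^m_t$, are the entries $(\ell^m(p^m_t),k)$ of a subgradient of $\Psi_t$ at $R_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), take $S^m_t=0$. For (ii), take $S^m_{t+1}=\Psi_t(R_t)$. Convexity and $\Psi_t(0)=0$ give $\Psi_t(\beta R_{t-1})\le\beta\Psi_t(R_{t-1})\le S^m_t$. The subgradient inequality then yields
\[
S^m_{t+1}-S^m_t\le\Psi_t(R_t)-\Psi_t(R_t-G_t)\le\sum_k\sigma^m_t(k)\,g^m(\p_t,k).\qedhere
\]
\end{proof}

The proposition covers the following rules.
\begin{itemize}
\item \emph{Better and best response} fall under (i). With a positive tolerance, the player considers only moves with positive gain.
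\item \emph{Regret matching with inertia} has $\beta=1$ and $\Psi_t(R)=\sum_{i,k}tF^m(R(i,k)/t)$. These functions are nonincreasing in $t$ by the proof of Lemma~\ref{lem:store}. The fading-memory version has $\beta<1$ and $\Psi(R)=\sum_{i,k}(R(i,k)^+)^2/(2\mu)$, with $\mu$ large enough for the probabilities to sum to less than one.
\item \emph{Largest regret} rules move to a strategy with the largest entry in the current row if that entry is positive, and otherwise stay. They have $\Psi(R)=\sum_i\max_kR(i,k)^+$.
\item \emph{Joint strategy fictitious play} chooses a maximizer of $\sum_{s\le t}\beta^{t-s}u^m(k,\p^{-m}_s)$, with any tie-breaking. This is a maximizer of $R_t$ for a table with one row and zero tolerance. By induction, the entry of the current strategy is nonnegative. So the unit vector at any maximizer is a subgradient of $\max_kR(k)^+$. With two players and $\beta=1$, this rule is classical fictitious play.
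\end{itemize}

All these rules are responsive. This is immediate for better and best response. For the others, suppose that play is eventually constant at $\p$ and that $g^m(\p,k)>0$. If $\beta=1$, entry $k$ of the current row grows linearly while entry $p^m$ is constant. If $\beta<1$, entry $k$ has a positive limit while entry $p^m$ tends to zero. In both cases the probability of switching is eventually bounded away from zero.

Theorem~\ref{thm:het} therefore applies to every assignment of these rules to the players, with individual parameters. It also shows, through Example~\ref{ex:fp}, that classical fictitious play need not be passive when there are three players.

\section{Conclusions}\label{sec:con}

Learning with memory need not increase the potential, but for many rules the expected losses are paid for by a reserve that earlier gains have built up. This yields convergence of the Hart--Mas-Colell procedure to pure equilibria in all potential games, and convergence of arbitrary mixtures of passive rules. In near-potential games it yields the optimal accuracy $\delta$, provided that players use a sufficient tolerance. We close with three questions that our results do not settle.

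\paragraph{Ordinal potential games:}
Corollary~\ref{cor:ord} leaves open whether the Hart--Mas-Colell procedure converges with probability one. It would suffice to show that $\liminf_t\sqrt t\,\rho_t<\infty$.

\paragraph{Simultaneous moves with other rules:}
Theorem~\ref{thm:rm} uses the slow variation of the switching probabilities. It does not cover a population in which regret matchers and best responders move simultaneously.

\paragraph{Time to convergence:}
Theorem~\ref{thm:het}(iii) bounds the number of switches, but a player may wait a long time for a negative regret to recover. We have no bound on the period of the last switch.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Anagnostides, I., Tewolde, E., Zhang, B.H., Panageas, I., Conitzer, V., Sandholm, T., 2025. Convergence of regret matching in potential games and constrained optimization. arXiv:2510.17067.

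Benveniste, A., M\'etivier, M., Priouret, P., 1990. \emph{Adaptive Algorithms and Stochastic Approximations}. Springer.

Blackwell, D., 1956. An analog of the minimax theorem for vector payoffs. \emph{Pacific J. Math.} 6, 1--8.

Cahn, A., 2004. General procedures leading to correlated equilibria. \emph{Int. J. Game Theory} 33, 21--40.

Candogan, O., Ozdaglar, A., Parrilo, P.A., 2011. Dynamics in near-potential games. arXiv:1107.4386. Published in \emph{Games Econ. Behav.} 82 (2013), 66--90.

Dewasurendra, P., Jayawardhana, S., 2026. Self-bounding regret matching+ in potential games and product-simplex optimization. arXiv:2608.17417.

Fox, M.J., Shamma, J.S., 2013. Population games, stable games, and passivity. \emph{Games} 4, 561--583.

Hankins, M.S., Cert\'orio, J., Jeng, T., Martins, N.C., 2025. Nash equilibrium learning in large populations with first-order payoff modifications. arXiv:2504.16222.

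Hart, S., Mas-Colell, A., 2000. A simple adaptive procedure leading to correlated equilibrium. \emph{Econometrica} 68, 1127--1150.

Hart, S., Mas-Colell, A., 2001. A general class of adaptive strategies. \emph{J. Econ. Theory} 98, 26--54.

Hart, S., Mas-Colell, A., 2003. Regret-based continuous-time dynamics. \emph{Games Econ. Behav.} 45, 375--394.

Marden, J.R., Arslan, G., Shamma, J.S., 2007. Regret based dynamics: convergence in weakly acyclic games. \emph{Proc. AAMAS}, 194--201.

Marden, J.R., Arslan, G., Shamma, J.S., 2009. Joint strategy fictitious play with inertia for potential games. \emph{IEEE Trans. Automat. Control} 54, 208--220.

Monderer, D., Shapley, L.S., 1996a. Potential games. \emph{Games Econ. Behav.} 14, 124--143.

Monderer, D., Shapley, L.S., 1996b. Fictitious play property for games with identical interests. \emph{J. Econ. Theory} 68, 258--265.

Saran, R., Serrano, R., 2012. Regret matching with finite memory. \emph{Dyn. Games Appl.} 2, 160--175.

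Viossat, Y., Zapechelnyuk, A., 2013. No-regret dynamics and fictitious play. \emph{J. Econ. Theory} 148, 825--842.

Willems, J.C., 1972. Dissipative dynamical systems, Part I. \emph{Arch. Rational Mech. Anal.} 45, 321--351.

Williams, D., 1991. \emph{Probability with Martingales}. Cambridge University Press.

Young, H.P., 2004. \emph{Strategic Learning and Its Limits}. Oxford University Press.
\endgroup

\appendix
\section{Proofs of the Examples}

\paragraph{Proof of Example~\ref{ex:fp}:}
The pair $(p^2,p^3)$ moves along $00\to10\to11$ while $p^1=1$, and in the opposite direction while $p^1=0$. It never equals $01$. Let $y_t$ and $z_t$ be the fractions of the first $t$ periods with $p^2=1$ and with $p^3=1$. Player 1's estimate of the advantage of strategy $1$ is
\[
(1-y_t)(1-z_t)+3y_t(1-z_t)+5y_tz_t-299(1-y_t)z_t\le5-299(1-y_t)z_t .
\]
Fix a large $T$, and condition on the event that nobody is called before period $T$ is played. This event has positive probability, and $y_T=z_T=0$ on it.

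Define $\psi(0,1,0)=4$, $\psi(0,1,1)=\psi(1,1,1)=-8$, and $\psi=0$ elsewhere. Whatever player 1 does when called, the expected one-step change of $\psi(\p_t)$ is at most $0$, $-1$ and $3$ when the pair equals $00$, $10$ and $11$ respectively. The pair equals $10$ in $t(y_t-z_t)$ of the first $t$ periods, and $11$ in $tz_t$ of them. Hence
\[
\psi(\p_{t+1})+t(y_t-z_t)-3tz_t
\]
is a supermartingale with bounded increments. By Azuma's inequality and a union bound, the following holds with conditional probability tending to $1$ as $T\to\infty$:
\begin{enumerate}
\item[(a)] $y_t\le4z_t+1/10$ for all $t\ge T$.
\end{enumerate}
Since the calls are independent, the same is true of:
\begin{enumerate}
\item[(b)] for every $t\ge T$, the calls made after periods $t+1,\dots,2t$ include three consecutive calls of players $1,3,2$, in this order.
\end{enumerate}

Assume (a) and (b). If $1/2\le y_t\le3/4$, then $z_t\ge1/10$, so player 1's estimate is at most $5-299/40<0$. Suppose that $y$ first exceeds $3/4$ in period $t'$. Let $t\ge T$ be the last earlier period with $y_t<1/2$. Then $y_{t'}<1-t/(2t')$, so $t'>2t$.

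If player 1 is called after any of the periods $t+1,\dots,t'-1$, it chooses $0$. So the three calls in (b) lead to $(0,0,0)$, and play stays there through period $t'$. Thus $y_{t'}\le y_{t'-1}$, a contradiction. Hence $y_t\le3/4$ for all $t$ with positive probability, and the claim follows because the equilibrium has $p^2=1$.\qed

\paragraph{Proof of Example~\ref{ex:rm}:}
Fix $\mu>12$, which meets the requirement of Hart and Mas-Colell (2000) for this game. Their main theorem states that, under this requirement, the empirical distribution of play converges almost surely to the set of correlated equilibria.

Run the procedure with the same $\mu$ in the game restricted to $\{H,T\}^2$. This is matching pennies, whose only correlated equilibrium is uniform. So the empirical distribution converges almost surely to the uniform distribution. Along such a play, the regrets for $X$ in the full game satisfy
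\[
R^1_t(j,X)/t\to-(2+\delta)/4\qquad\text{for }j\in\{H,T\}.
\]
They are therefore positive only finitely often.

Along a history in $\{H,T\}^2$, the restricted and the full process have the same probabilities of switching between $H$ and $T$. They differ only in that the row player's probability of staying is reduced by $R^1_t(j,X)^+/(\mu t)$ in the full game, and it remains positive. The likelihood ratio of the full process to the restricted one is thus a product of factors in $(0,1]$. Almost surely under the restricted process, all but finitely many of these factors equal $1$, so the infinite product is positive.

By dominated convergence, the law of the full process on the event that $X$ is never played has this product as its density with respect to the restricted process. That event therefore has positive probability, and on it the empirical distribution almost surely tends to the uniform one. In particular the column player uses $H$ in half of the periods, and in each of them $X$ would raise the row player's payoff by at least $1-\delta$.\qed

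\end{document}
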